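# On solitons and periodic waves in the hyperbolic Calogero-Moser lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite chain of particles in which every pair repels through the potential $\kappa^2/\sinh^2\kappa r$. This family joins the Calogero-Moser lattice ($\kappa\to0$), for which Ingimarson and Pego found explicit traveling waves, to the Toda lattice ($\kappa\to\infty$). For every $\kappa>0$ we give theta-function formulas for solitary waves of every supersonic speed, for a two-parameter family of periodic waves, and for collisions of any number of solitary waves. We also prove that each of these solitary waves is orbitally stable in the energy space.

## 1. Introduction

This paper concerns waves on an infinite line of particles, each of which is repelled by all the others. The positions $x_j$ increase with $j\in\mathbb Z$ and obey

$$
\ddot x_j=-\sum_{k\ne j}V'(x_j-x_k),\qquad V(x)=\frac{\kappa^2}{\sinh^2\kappa x}. \tag{1}
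$$

By scaling we take the mean spacing to be 1, so $\kappa>0$ measures the screening of the force. As $\kappa\to0$, system (1) becomes the Calogero-Moser lattice $\ddot x_j=\sum_{k\neq j}2(x_j-x_k)^{-3}$. As $\kappa\to\infty$ it becomes, after rescaling, the Toda lattice. With finitely many particles it is completely integrable [3, 20].

Explicit waves are known at both ends of this family. Toda's are classical [24]. For the Calogero-Moser lattice, Ingimarson and Pego [9] showed that $x_j=j-\varphi(j-ct)$ is a solution for each $c>\pi$ if

$$
(c^2-\pi^2)(s-\varphi)=\pi\tan\pi\varphi . \tag{2}
$$

They also found periodic waves with an integer number of particles per period, and they left stability open.

Later work on forces of infinite range has treated existence and approximation. Solitary waves near the sound speed were constructed by Ingimarson and Pego [10] and by Akpan and Wright [1]. Herrmann, Matthies and Meyer [8] obtained waves of large amplitude variationally, and Wright [26] justified the long-wave limit of [9] for a range of exponents. For the potential in (1), Sutherland [22, 23] identified soliton and phonon excitations through the asymptotic Bethe ansatz, and soliton reductions of finite, confined systems appear in [7, 14]. We know of no earlier formula for the waves of (1) with $0<\kappa<\infty$. Nor do we know of a nonlinear stability theorem for solitary waves with forces of infinite range. For the Toda lattice, see [19].

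### Formulae for waves

Our formulas involve the alternating sum of Gaussians

$$
\theta(x)=\sum_{n\in\mathbb Z}(-1)^n e^{-\kappa(x-n-\frac12)^2},
$$

which is a positive multiple of Jacobi's $\theta_1(\pi x)$ with nome $e^{-\pi^2/\kappa}$. For $0<\delta<1$ define $c(\delta)>0$ by

$$
c(\delta)^2=\sum_{m=1}^\infty V''(m)\,\frac{\sinh^2\kappa\delta m}{(\kappa\delta)^2}. \tag{3}
$$

Since $V''>0$ and $V''(m)\sim16\kappa^4e^{-2\kappa m}$, the function $c(\delta)$ increases strictly from the sound speed $c_s=(\sum m^2V''(m))^{1/2}$ to $\infty$.

**Theorem 1 (Solitary waves).** *Let $c>c_s$, and determine $\delta$ by $c(\delta)=c$. Then (1) has the solution*

$$
x_j(t)=j-\varphi(j-ct), \tag{4}
$$

*where $\varphi=\varphi_\delta(s)$ is odd, increases from $-\delta/2$ to $\delta/2$, and is determined by*

$$
\frac{\theta(\frac\delta2+\varphi)}{\theta(\frac\delta2-\varphi)}=e^{2\kappa\delta(s-\varphi)} . \tag{5}
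$$

The wave carries each particle forward by the distance $\delta$, and its tails decay exponentially. In the Calogero-Moser lattice the distance is always 1 and the tails are algebraic.

For periodic waves we put a traveling weight on the Gaussians. Given $P>1$ and $\beta>0$, let

$$
T(x,s)=\sum_{n\in\mathbb Z}(-1)^ne^{-\kappa(x-n-\frac12)^2}g(n+\tfrac12-s),\qquad g(s)=\sum_{m\in\mathbb Z}e^{-\beta(s-mP)^2}.
$$

For any profile write $\Delta_m(s)=\varphi(s+m)-\varphi(s)$.

**Theorem 2 (Periodic waves).** *Let $P>1$ be real and $0<\beta<\kappa/(P-1)$. There is a unique continuous function $\varphi$ with $\varphi(0)=0$ and $T(\varphi(s),s)=0$. It is odd, analytic, nonconstant and $P$-periodic. The positions (4) increase with $j$ and solve (1), with*

$$
c^2\int_0^P\varphi'^2\,ds=\sum_{m=1}^\infty\int_0^P\bigl(V'(m)-V'(m-\Delta_m)\bigr)\Delta_m\,ds>0 . \tag{6}
$$

To describe collisions, put $\sigma(x)=e^{\kappa x^2}\theta(x)/\theta'(0)$ and $\zeta=\sigma'/\sigma$. Lemma 5 below shows that there is a unique $z_\delta$ with

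$$
\operatorname{Re}z_\delta=\tfrac12(1+\delta),\qquad 0<\operatorname{Im}z_\delta<\tfrac{\pi}{2\kappa},\qquad \operatorname{Re}\zeta(z_\delta)=\kappa . \tag{7}
$$

Given distinct velocities $c_1,\dots,c_N$ with $|c_k|>c_s$, define $\delta_k$ by $c(\delta_k)=|c_k|$. Let $z_k=z_{\delta_k}$ if $c_k>0$ and $z_k=\bar z_{\delta_k}$ if $c_k<0$. Set

$$
\delta_I=\sum_{k\in I}\delta_k,\qquad A_{kl}=\left|\frac{\sigma(z_k-z_l)}{\sigma(z_k+\bar z_l-1)}\right|^2>0\quad(k\neq l).
$$

**Theorem 3 (Multi-solitons).** *For any $b_1,\dots,b_N>0$, the real zeros of*

$$
\tau(x,t)=\sum_{I\subset\{1,\dots,N\}}\sigma(x+\delta_I)\prod_{k\in I}b_ke^{-2\kappa\delta_kc_kt}\prod_{k<l\in I}A_{kl} \tag{8}
$$

*are simple for all real $t$ and form a solution $x_j(t)$ of (1). As $t\to\pm\infty$, uniformly in $j$,*

$$
x_j(t)=j-\sum_{k=1}^N\Bigl(\tfrac12\delta_k+\varphi_{\delta_k}(j-c_kt+s_k^\pm)\Bigr)+o(1), \tag{9}
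$$

*where $2\kappa\delta_ks_k^\pm=\log b_k+\sum_{l:\ \pm(c_k-c_l)>0}\log A_{kl}$.*

Thus both overtaking and head-on collisions are elastic, with explicit phase shifts.

### Stability

Write $r_j=x_{j+1}-x_j-1$, $p_j=\dot x_j$ and $\rho_{j,m}=r_j+\dots+r_{j+m-1}$. The energy space is $X=\{(r,p)\in\ell^2\times\ell^2: r_j>-1\text{ for all }j\}$, and the energy is

$$
E=\frac12\sum_jp_j^2+\sum_j\sum_{m\ge1}\bigl(V(m+\rho_{j,m})-V(m)-V'(m)\rho_{j,m}\bigr). \tag{10}
$$

The Lax operator on $\ell^2(\mathbb Z)$ has entries

$$
L_{jj}=p_j,\qquad L_{jk}=i\Phi(x_j-x_k)\quad(j\ne k),\qquad \Phi(x)=\frac{\kappa}{\sinh\kappa x}.
$$

Let $\lambda_\delta=-\operatorname{Im}\zeta(z_\delta)$. Let $\mathcal O_\delta\subset X$ be the set of states that the wave of Theorem 1 assumes as $t$ runs over $\mathbb R$.

**Theorem 4 (Stability).** *Let $\kappa>0$ and $0<\delta<1$.*

*(i) Among states in $X$ with $\sup\operatorname{spec}L\ge\lambda_\delta$, the energy attains its minimum exactly on $\mathcal O_\delta$.*

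*(ii) For every $\epsilon>0$ there is $\eta>0$ such that each solution starting within distance $\eta$ of $\mathcal O_\delta$ in $\ell^2\times\ell^2$ stays within distance $\epsilon$ of $\mathcal O_\delta$ for all $t\in\mathbb R$.*

Neither the amplitude nor the spatial decay of the perturbation is restricted beyond this. We do not prove asymptotic stability, and we do not claim that every traveling wave of (1) is among those found here.

Several of our tools are standard. The link between moving poles and a Schrödinger equation is due to Krichever [12, 13], and we use binary Darboux transformations [18]. Sums of the type (8) are known for the KdV and KP equations as solitons on an elliptic background [15, 17]. The issue here is to make all their zeros real and simple for all time. Characterizing a soliton variationally through a Lax eigenvalue goes back to Lax [16] (see also [11]), and deducing stability from compactness is the method of Cazenave and Lions [4]. The main new step in Theorem 4 is a Riccati equation that identifies every minimizer.

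Section 2 collects preliminaries. Theorems 1 and 3 are proved in Section 3, Theorem 2 in Section 4, and Theorem 4 in Section 5. In Section 6 we recover the formulas of [9] and of Toda as limits.

## 2. Elliptic functions and pole dynamics

### 2.1 The spectral parameter

Jacobi's triple product gives

$$
\sigma(x)=\frac{\sinh\kappa x}{\kappa}\prod_{m\ge1}\frac{(1-e^{-2\kappa(m-x)})(1-e^{-2\kappa(m+x)})}{(1-e^{-2\kappa m})^2}, \tag{11}
$$

and for $n\in\mathbb Z$ we have

$$
\sigma(x+i\pi/\kappa)=-\sigma(x),\qquad \sigma(x+n)=(-1)^ne^{\kappa(2nx+n^2)}\sigma(x). \tag{12}
$$

So $\sigma$ is a Gaussian factor times the Weierstrass sigma function with periods $1$ and $i\pi/\kappa$. The function $\zeta$ is odd, $\zeta(x+1)=\zeta(x)+2\kappa$, and

$$
-\zeta'(x)=\sum_{m\in\mathbb Z}V(x-m)=\wp(x)+e_0
$$

with a real constant $e_0$. Expanding the logarithmic derivative of (11) in geometric series yields, for $|\operatorname{Im}k|<\kappa$,

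$$
\zeta\Bigl(\frac12+\frac{ik}{2\kappa}\Bigr)=\kappa-i\Lambda(k),\qquad \Lambda(k)=\sum_{m\ne0}i\Phi(m)e^{-imk}=2\sum_{m\geq1}\Phi(m)\sin mk. \tag{13}
$$

Here $\Lambda$ is the symbol of the Lax operator $L_0$ of the equilibrium. Hence $\operatorname{spec}L_0=[-\lambda_*,\lambda_*]$ with $\lambda_*=\max_{\mathbb R}\Lambda$.

**Lemma 5.** *For each $\delta\in(0,1)$, conditions (7) determine a unique $z_\delta$. We have $\operatorname{Im}\wp(z_\delta)>0$ and $\lambda_\delta>\lambda_*$. Modulo $i\pi/\kappa$, the only solutions of $\zeta(z)=\kappa-i\lambda_\delta$ with $0<\operatorname{Re}z<1$ are $z_\delta$ and $1-\bar z_\delta$.*

*Proof.* The period lattice is rectangular, so $\wp$ maps the rectangle $\frac12<\operatorname{Re}z<1$, $0<\operatorname{Im}z<\frac\pi{2\kappa}$ onto the upper half-plane. Thus $y\mapsto\operatorname{Re}\zeta(\frac{1+\delta}2+iy)$, whose derivative is $\operatorname{Im}\wp$, increases strictly on $(0,\frac\pi{2\kappa})$. By (13) its mean there is $\kappa$. This gives a unique $z_\delta$. Also $\lambda_\delta>0$, because $\operatorname{Im}\zeta(z)=\kappa\sum_m\operatorname{Im}\coth\kappa(z-m)$ and every term is negative.

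On $\operatorname{Re}z=0$ we have $\operatorname{Re}\zeta=0$, and on $\operatorname{Re}z=1$ we have $\operatorname{Re}\zeta=2\kappa$. Indent these lines outward around the poles $0$ and $1$. Then $\operatorname{Re}(\zeta-\kappa)$ is negative on the first curve and positive on the second. By the argument principle, for real $\lambda$ the function $\zeta-\kappa+i\lambda$ has exactly two zeros per period between the curves. For $\lambda=\lambda_\delta$ these are $z_\delta$ and $1-\bar z_\delta$. If $\lambda_\delta\le\lambda_*$, then (13) would supply a third zero on $\operatorname{Re}z=\frac12$. ∎

### 2.2 Poles and Schrödinger operators

We count zeros and poles on the cylinder $\mathbb C/(i\pi/\kappa)\mathbb Z$, and call a function *antiperiodic* if it changes sign under $x\mapsto x+i\pi/\kappa$. Suppose an entire function on the cylinder is bounded on a sequence of vertical lines going to each end. Then it is constant, by the maximum principle. An antiperiodic function with this property is zero. We refer to both facts as Liouville's theorem.

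For example, let $\tau$ be entire and antiperiodic, with only simple real zeros $x_j$ whose gaps are bounded below. If $(\log\tau)''$ is bounded on such lines, at a fixed distance from the zeros, then

$$
-(\log\tau)''=\sum_jV(x-x_j)+\text{const}. \tag{14}
$$

Given real trajectories $x_j(t)$, let

$$
\mathcal S=i\partial_t+\tfrac12\partial_x^2-U,\qquad U=\sum_jV(x-x_j(t)).
$$

The following lemma [12, 13] is unaffected if a function of $t$ is added to $U$.

**Lemma 6.** *Suppose $\mathcal S\Psi=0$ and $\Psi=\sum_{n\ge-1}\alpha_n(t)y^n$ near $x_j(t)$, where $y=x-x_j(t)$. Then $\alpha_0=i\dot x_j\alpha_{-1}$, and the $j$th equation in (1) holds whenever $\alpha_{-1}\neq0$.*

*Proof.* Write $U=y^{-2}+u_0+u_1y+\cdots$, where $u_1=\sum_{k\ne j}V'(x_j-x_k)$. The coefficients of $y^{-2}$, $y^{-1}$ and $y^0$ give

$$
\alpha_0=i\dot x_j\alpha_{-1},\qquad i\dot\alpha_{-1}=\alpha_1+u_0\alpha_{-1},\qquad i\dot\alpha_0-i\dot x_j\alpha_1=u_0\alpha_0+u_1\alpha_{-1}.
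$$

Substituting the first two relations into the third leaves $(\ddot x_j+u_1)\alpha_{-1}=0$. ∎

Write $f^*(x,t)=\overline{f(\bar x,t)}$. For solutions $\Psi_k,\Psi_l$ of $\mathcal S\Psi=0$, the equations

$$
\partial_xH_{kl}=-\Psi_k\Psi_l^*,\qquad \partial_tH_{kl}=-\tfrac i2\bigl(\Psi_l^*\partial_x\Psi_k-\Psi_k\partial_x\Psi_l^*\bigr) \tag{15}
$$

are compatible. They imply $(i\partial_t+\frac12\partial_x^2)H_{kl}=-\Psi_k\partial_x\Psi_l^*$. Hence for any function $f$,

$$
\mathcal S(H_{kl}f)=H_{kl}\,\mathcal Sf-\Psi_k\,\partial_x(\Psi_l^*f). \tag{16}
$$

## 3. Solitary waves and their collisions

The proof has three steps. We first write $\tau$ as a determinant. We then add one soliton at a time and show that the zeros interlace. Finally we compute the profile and its speed. Until the last step, $\tau$ denotes the sum (8) with $2\kappa\delta_kc_k$ replaced by $\omega_k=\operatorname{Im}\wp(z_k)$.

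### 3.1 A determinant formula

The function

$$
\psi(x;z)=\frac{\sigma(x+z)}{\sigma(x)\sigma(z)}e^{-\zeta(z)x}=\frac1x+O(x)
$$

solves Lamé's equation $\psi''=(2\wp(x)+\wp(z))\psi$ [25, Ch. 23]. The Gaussian factor in $\sigma$ cancels from this expression. Put $a_k=\sqrt{b_k\sigma(\delta_k)}$ and $\varepsilon_k=\frac12\wp(z_k)-e_0$. Then $\Psi_k=a_k\psi(x;z_k)e^{i\varepsilon_kt}$ solves $\mathcal S\Psi_k=0$ for the equilibrium $x_j=j$. Define $H=\mathrm{Id}+G$, where

$$
G_{kl}=a_ka_l\frac{\sigma(x+z_k+\bar z_l)}{\sigma(x)\sigma(z_k+\bar z_l)}\,e^{-(\zeta(z_k)+\zeta(\bar z_l))x+i(\varepsilon_k-\bar\varepsilon_l)t}.
$$

Then $H_{kl}^*=H_{lk}$, and we claim that (15) holds. The function $\partial_xG_{kl}+\Psi_k\Psi_l^*$ is entire and has the same multipliers as $G_{kl}$ under both periods. Its quotient by $G_{kl}$ is elliptic, has at most one simple pole, and vanishes at $0$. So it is zero, which proves the first equation. The two sides of the second equation then differ by a function of $t$. Under $x\mapsto x+1$ both sides are multiplied by a constant of modulus $e^{\kappa(\delta_k+\delta_l)}\ne1$, so they agree.

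Frobenius' identity [6] states that

$$
\det\left[\frac{\sigma(x+u_k+v_l)}{\sigma(x)\sigma(u_k+v_l)}\right]=\frac{\sigma(x+\sum(u_k+v_k))}{\sigma(x)}\,\frac{\prod_{k<l}\sigma(u_k-u_l)\sigma(v_k-v_l)}{\prod_{k,l}\sigma(u_k+v_l)} .
$$

It too is unaffected by the Gaussian factor. Apply it to each principal minor of $G$, using $z_k+\bar z_k=1+\delta_k$, $\zeta(z_k)+\zeta(\bar z_k)=2\kappa$ and (12). The minor indexed by $I$ equals the corresponding term of $\tau$ divided by $\sigma(x)$. Therefore, if $H_n$ is the leading $n\times n$ block of $H$, then

$$
\tau_n:=\sigma\det H_n
$$

is the part of the sum $\tau$ with $I\subset\{1,\dots,n\}$. In particular, it is entire and antiperiodic.

### 3.2 Interlacing of zeros

**Proposition 7.** *For each $n$ and all real $t$, the zeros of $\tau_n$ are real and simple. They can be labeled in increasing order so that $x_j-j\to0$ as $j\to-\infty$, and they solve (1).*

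*Proof.* 1. We have $\sigma(x+\delta_I)=e^{\kappa(x+\delta_I)^2}\theta(x+\delta_I)$ and $\theta(x+1)=-\theta(x)$. Hence, away from the zeros of the denominators, $\tau_n/\sigma\to1$ as $\operatorname{Re}x\to-\infty$, and $\tau_n(x)/\sigma(x+\delta_1+\dots+\delta_n)$ tends to a positive constant as $\operatorname{Re}x\to\infty$. By Rouché's theorem the distant zeros are asymptotic to those of the denominators.

We argue by induction, starting from $\tau_0=\sigma$. Assume the zeros $x_j$ of $\tau_n$ are real and simple. By the asymptotics just noted, (14) applies to $\tau_n$. We may suppose that an $(n+1)$st soliton is present, by adjoining one if necessary.

2. Let $\chi=H_n^{-1}(\Psi_1,\dots,\Psi_n)^T$ and $q=\sum_{l\le n}\Psi_l^*\chi_l=-\partial_x\log\det H_n$. Applying the equilibrium operator $\mathcal S$ to $H_n\chi$ and using (16) gives $\mathcal S\chi=q_x\chi$. A second use of (16) shows that

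$$
\hat\Psi=\Psi_{n+1}-\sum_{l\le n}H_{n+1,l}\chi_l
$$

satisfies $\mathcal S\hat\Psi=q_x\hat\Psi$. That is, $\hat\Psi$ solves the Schrödinger equation with potential $-(\log\tau_n)_{xx}$.

The quotient $h=\tau_{n+1}/\tau_n$ is the Schur complement of $H_n$ in $H_{n+1}$. Differentiating it and using (15) gives

$$
h_x=-\hat\Psi\hat\Psi^*.
$$

So $\hat\Psi$ has at most a simple pole at $x_j$, and $h$ has residue $w_j=|\operatorname{Res}_{x_j}\hat\Psi|^2\ge0$ there.

3. On suitable vertical lines, $h\to1$ at the left end of the cylinder and $h=O(e^{2\kappa\delta_{n+1}\operatorname{Re}x})$ at the right end. Integrate $h(\xi)\,\kappa(\coth\kappa(x-\xi)+1)$ in $\xi$ over these lines. Since $\delta_{n+1}<1$, the right end contributes nothing in the limit, and we obtain

$$
h(x)=1+\kappa\sum_jw_j\bigl(\coth\kappa(x-x_j)+1\bigr). \tag{17}
$$

The series converges absolutely, since its terms are nonnegative on $\operatorname{Im}x=\frac\pi{2\kappa}$. As $h$ is unbounded on that line, some $w_j$ is positive. Hence $h_x=-\sum w_kV(x-x_k)<0$ at every real point where $h$ is regular.

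Suppose some $w_j=0$. Then Lemma 6 gives $\hat\Psi(x_j)=0$, so $h_x(x_j)=0$, a contradiction. Thus every $w_j$ is positive, and Lemma 6 shows that the $x_j$ solve (1).

4. By (17), $\operatorname{Im}h\neq0$ for $0<|\operatorname{Im}x|<\frac\pi{2\kappa}$, and $h>0$ for $\operatorname{Im}x=\frac\pi{2\kappa}$. In each interval $(x_{j-1},x_j)$ the function $h$ decreases from $+\infty$ to $-\infty$. So the zeros of $\tau_{n+1}=h\tau_n$ are real and simple, with exactly one in each such interval. This completes the induction. ∎

### 3.3 Proof of Theorem 1

Relation (5) is equivalent to

$$
\frac{\sigma(\frac\delta2+\varphi)}{\sigma(\frac\delta2-\varphi)}=e^{2\kappa\delta s}. \tag{18}
$$

On $(0,1)$ the function $\zeta$ decreases and satisfies $\zeta(1-x)=2\kappa-\zeta(x)$. Since $\delta<1$, it follows that $\zeta(\frac\delta2+\varphi)+\zeta(\frac\delta2-\varphi)>2\kappa$ for $|\varphi|<\delta/2$. So (18) defines an odd, increasing, analytic function $\varphi$ with range $(-\frac\delta2,\frac\delta2)$. For large $s$, the difference $\frac\delta2-\varphi$ is an analytic function of $e^{-2\kappa\delta s}$, and

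$$
\tfrac\delta2-\varphi(s)\sim\sigma(\delta)e^{-2\kappa\delta s}\qquad(s\to\infty). \tag{19}
$$

This relation may be differentiated.

Take $N=1$ and $z_1=z_\delta$, and put $c=\omega_1/(2\kappa\delta)>0$. By (12) and (18), the zeros of $\sigma(x)+be^{-\omega_1t}\sigma(x+\delta)$ are

$$
j-\frac\delta2-\varphi\Bigl(j-ct+\frac{\log b}{2\kappa\delta}\Bigr). \tag{20}
$$

By Proposition 7, (4) solves (1). Equivalently,

$$
-c^2\varphi''(s)=\sum_{m\ge1}\Bigl(V'(m-\Delta_m(s))-V'(m-\Delta_m(s-m))\Bigr). \tag{21}
$$

Divide by $\sigma(\delta)e^{-2\kappa\delta s}$ and let $s\to\infty$. The $m$th term is then bounded by $CV''(m-\delta)e^{2\kappa\delta m}$, which is summable. By (19) and dominated convergence,

$$
(2\kappa\delta c)^2=4\sum_{m\ge1}V''(m)\sinh^2\kappa\delta m .
$$

Thus $c=c(\delta)$. ∎

### 3.4 Proof of Theorem 3

We now know that $\omega_k=2\kappa\delta_kc_k$, so the first assertion is Proposition 7. For the second, note that by (12),

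$$
(-1)^je^{-\kappa(2jx+j^2)}\tau(j+x,t)=\sum_I\sigma(x+\delta_I)\prod_{k\in I}b_ke^{2\kappa\delta_k(j-c_kt)}\prod_{k<l\in I}A_{kl}.
$$

Take any sequence of pairs $(j,t)$ with $t\to+\infty$. Along a subsequence, each $j-c_kt$ has a limit in $[-\infty,\infty]$, and at most one of these limits is finite. Let $J$ be the set of $k$ for which the limit is $+\infty$, and divide the sum by the coefficient of the term $I=J$.

If no limit is finite, the result converges locally uniformly to $\sigma(x+\delta_J)$. If $j-c_kt\to s\in\mathbb R$, then $J=\{l:c_l<c_k\}$, and the result converges to

$$
\sigma(x+\delta_J)+e^{2\kappa\delta_k(s+s_k^+)}\sigma(x+\delta_J+\delta_k).
$$

In both cases the limit has simple zeros, and by (20) they are the ones predicted by (9). By Hurwitz's theorem, for large $t$ the zeros of $\tau$ correspond one-to-one and in order to the predicted positions, with uniformly small error. The labels agree because they agree as $j\to-\infty$. The case $t\to-\infty$ is the same. ∎

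## 4. Periodic waves

The proof of Theorem 2 also has three steps. We show that the zeros of $T$ are real and simple, then that they have the symmetries of a traveling wave, and then that force and acceleration are proportional on the complex curve $T=0$.

### 4.1 Reality of the zeros

Write $n'=n+\frac12$, $Y=e^{2\kappa x+2\beta s}$ and $Z=e^{-2\beta Ps}$. Expanding the squares gives

$$
e^{\kappa x^2+\beta s^2}T=\sum_{n,m}(-1)^ne^{-An'^2-Bm^2-C(n'-m)^2}Y^{n'}Z^m, \tag{22}
$$

where $A=\kappa-\beta(P-1)$, $B=\beta P(P-1)$ and $C=\beta P$. All three are positive by hypothesis.

**Lemma 8.** *For each real $s$, the zeros of (22) on the cylinder are real and simple.*

The proof adapts Laguerre's theorem on multiplier sequences, together with a familiar property of zeros under the heat flow (compare [5]).

*Proof.* Let $F_a(x)$ be the sum (22) with $A$ replaced by $a\ge0$. For $a=0$ it factors:

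$$
F_0=\sum_m(-1)^me^{-Bm^2}(YZ)^m\cdot\sum_l(-1)^le^{-C(l+\frac12)^2}Y^{l+\frac12}.
$$

By the triple product, $F_0$ is a locally uniform limit of finite sums $f=\sum_{|n'|\le K}f_nY^{n'}$ that have all $2K$ of their zeros in $Y>0$. For $R>K$, Rolle's theorem applied to $Y^{\pm R}f$ shows that the operators $1\pm R^{-1}Y\partial_Y$ preserve this property. For $a>0$, apply both operators $M$ times with $R^2=M/a$, and let $M\to\infty$. This multiplies $f_n$ by $e^{-an'^2}$. By Hurwitz's theorem, $F_a$ has only real zeros $x$ for every $a\ge0$.

Next, $\partial_aF_a=-(2\kappa)^{-2}\partial_x^2F_a$. Suppose $F_A$ has a zero of order $k\ge2$ at $x_0$. Then as $\epsilon\to0$, the function $\epsilon^{-k}F_{A-4\kappa^2\epsilon^2}(x_0+\epsilon y)$ converges to a nonzero multiple of the polynomial $e^{\partial_y^2}y^k$. This polynomial has no real zero except possibly a simple one at $0$, so it has nonreal zeros. That contradicts the previous paragraph. ∎

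### 4.2 Profile and wave symmetries

From its definition, $T$ satisfies

$$
T(x,s+P)=T(x,s),\qquad T(x+1,s+1)=-T(x,s),\qquad T(-x,-s)=-T(x,s).
$$

The real zero set is compact modulo the first two symmetries, and $T_x\ne0$ on it. So it consists of analytic graphs $x_j(s)$, $j\in\mathbb Z$, defined for all real $s$, with gaps bounded below. Label them in increasing order with $x_0(0)=0$. Compactness also shows that (14) applies to $\tau=e^{\kappa x^2}T$.

There are integers $k,l$ with $x_j(s+P)=x_{j+k}(s)$ and $x_{j+l}(s+1)=x_j(s)+1$. By continuity they do not depend on $\beta\in(0,\kappa/(P-1))$. As $\beta\to0$, a constant multiple of $g$ tends uniformly to 1, so $x_j(s)\to j$. Hence $k=0$ and $l=1$. Thus $\varphi=x_0$ is odd and $P$-periodic, and $x_j(s)=j-\varphi(j-s)$.

We claim that $\Delta_1\not\equiv0$. Otherwise, for each $s$ the real zeros are $\varphi(s)+\mathbb Z$. By (14) and antiperiodicity, $\tau(\cdot,s)$ is then a multiple of $e^{2\kappa kx}\sigma(x-\varphi(s))$ for some integer $k$. Comparing coefficients of $e^{2\kappa n'x}$ shows that $g(n'-s)$ is a geometric sequence in $n$. It is bounded and positive, so it is constant. Then $g$ has period 1. This is impossible, since its Fourier coefficient at frequency $2\pi/P$ is nonzero and $P>1$.

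### 4.3 Conclusion of the proof of Theorem 2

The series (22) is a Riemann theta function with characteristics in the variables $(\log Y,\log Z)$, which are independent linear functions of $(x,s)$. So the complex zero set of $T$ descends to the divisor $D$ of a principal polarization on an abelian surface. Such a divisor is either a smooth curve of genus 2 or a sum of two elliptic curves [2, Cor. 11.8.2]. In the second case the zero set consists of straight lines. Then $\varphi$ is affine and periodic, hence constant, which we have excluded. So $D$ is smooth of genus 2.

On $D$ we have $T_x\,dx+T_s\,ds=0$, and $T_x,T_s$ never vanish together. Hence the holomorphic differential $ds$ vanishes exactly where $T_x$ does, and to the same order. Call this canonical divisor $K$. Consider the following meromorphic functions on $D$:

$$
u=\frac{dx}{ds}=-\frac{T_s}{T_x},\qquad a=\frac{du}{ds}=-\frac{T_{ss}T_x^2-2T_{xs}T_xT_s+T_{xx}T_s^2}{T_x^3},
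$$

$$
f=\partial_y^3\log\frac{T(x+y,s)}{y}\Big|_{y=0}=\frac{T_{xxxx}}{4T_x}-\frac{T_{xx}T_{xxx}}{2T_x^2}+\frac{T_{xx}^3}{4T_x^3}.
$$

They are single-valued because translation by a period multiplies $T$ by the exponential of an affine function. The function $u$ is nonconstant, since $D$ is not a line. So $a\not\equiv0$.

By the Riemann-Roch theorem, the functions on $D$ with poles bounded by $3K$ form a space of dimension 5. This space contains $1,u,u^2,u^3$, which are independent and even under $(x,s)\mapsto(-x,-s)$. Its odd part therefore has dimension at most 1. Both $a$ and $f$ belong to the odd part. Hence $f=\gamma a$ for some constant $\gamma$.

On the real branch $x=\varphi(s)$ we have $a=\varphi''$. By (14), $f=-\sum_{k\ne0}V'(x_0-x_k)$ there. Thus (21) holds with $\gamma$ in place of $c^2$. Multiply it by $\varphi$ and integrate over a period. Since each $\Delta_m$ has mean zero, we obtain (6) with $\gamma$ in place of $c^2$. The right side of (6) is positive, because $V'$ is increasing and $\Delta_1\not\equiv0$. So $\gamma>0$, and $c=\sqrt\gamma$ is the required speed. ∎

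## 5. Stability of solitary waves

### 5.1 The energy space and the Lax operator

Every term in (10) is nonnegative, since $V$ is convex. The term with $m=1$ tends to $\infty$ as $r_j\to-1$ or $r_j\to\infty$. So on a sublevel set of $E$ the gaps $1+r_j$ lie in an interval $[d,1/d]$, and $\|(r,p)\|^2\le CE$. On such a set, $V$, $\Phi$ and their derivatives at $x_{j+m}-x_j$ decay exponentially in $m$, while $\|\rho_{\cdot,m}\|\le m\|r\|$.

It follows that $E$ is smooth and strictly convex on $X$, with derivatives bounded on sublevel sets. Its only critical point is $0$. System (1) reads

$$
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=\partial_{r_j}E-\partial_{r_{j-1}}E .
$$

This is a smooth differential equation on $X$ that conserves $E$, so its solutions are global.

The same bounds show that $L$ is bounded, self-adjoint and smooth in $(r,p)$, and that $L-L_0$ is Hilbert-Schmidt. On sublevel sets,

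$$
|\langle\psi,(L-L_0)\psi\rangle|\le C\|\psi\|_{\ell^\infty}\|\psi\|_{\ell^2}. \tag{23}
$$

Thus $\lambda_1:=\sup\operatorname{spec}L$ is continuous on $X$, and it is an eigenvalue whenever $\lambda_1>\lambda_*$.

Along solutions $\dot L=[M,L]$ (see the Appendix), where $M$ is the bounded skew-adjoint operator with

$$
M_{jk}=-i\Phi'(x_j-x_k)\quad(j\neq k),\qquad M_{jj}=-i\Bigl(\sum_{k\ne j}V(x_j-x_k)-\frac{\kappa^2}2\Bigr).
$$

So $\lambda_1$ is conserved, and the equation $\dot\psi=M\psi$ transports unit eigenvectors.

**Lemma 9.** *Let $L\psi=\lambda\psi$, $\|\psi\|=1$ and $\dot\psi=M\psi$. Put $w_j=|\psi_j|^2$ and*

$$
f=\sum_j\psi_j\Phi(x-x_j),\qquad \Psi=e^{i\lambda x-i\lambda^2t/2}f,\qquad H=\kappa\sum_jw_j\coth\kappa(x-x_j).
$$

*Then $\mathcal S\Psi=0$, and $H$ satisfies (15) with $\Psi_k=\Psi_l=\Psi$. Moreover every $w_j$ is positive, and $\lambda$ is a simple eigenvalue.*

*Proof.* Let $S_j=\sum_{k\ne j}\Phi(x_j-x_k)\psi_k$, and define $S_j'$ in the same way with $\Phi'$. With $y=x-x_j$,

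$$
f=\frac{\psi_j}y+S_j+\Bigl(S_j'-\frac{\kappa^2}6\psi_j\Bigr)y+O(y^2),\qquad U=\frac1{y^2}+\sum_{k\ne j}V(x_j-x_k)-\frac{\kappa^2}3+O(y).
$$

Up to the exponential factor, $\mathcal S\Psi$ equals $if_t+i\lambda f_x+\frac12f_{xx}-Uf$. The singular part of this expression at $x_j$ is

$$
\frac{i\,((L-\lambda)\psi)_j}{y^2}+\frac{i\,(\dot\psi-M\psi)_j}{y}, \tag{24}
$$

which vanishes. The expression is antiperiodic and bounded away from the $x_j$, so it is zero by Liouville's theorem.

The eigenvalue equation says that $S_j=i(p_j-\lambda)\psi_j$. Therefore $ff^*$ has no residues, and Liouville's theorem gives

$$
\Psi\Psi^*=ff^*=\sum_kw_kV(x-x_k)=-H_x .
$$

No constant appears, because both sides tend to zero along $\operatorname{Im}x=\frac\pi{2\kappa}$. The two sides of the second equation in (15) also tend to zero along that line, since $\sum\dot w_j=0$. They have the same $x$-derivative, so they agree.

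If $\psi_j=0$, then $f(x_j)=S_j=0$, whereas $\sum_{k\neq j}w_kV(x_j-x_k)>0$. Hence no eigenvector has a zero entry, and the eigenspace has dimension one. ∎

### 5.2 Compactness

Fix $\lambda>\lambda_*$, and let $e(\lambda)=\inf\{E:\lambda_1\ge\lambda\}$. This is finite, since $\lambda_1\ge p_0$.

**Lemma 10.** *Suppose a sequence of states satisfies $\liminf\lambda_1\ge\lambda$ and $\limsup E\le e(\lambda)$. Then after index shifts, a subsequence converges in $\ell^2\times\ell^2$ to a minimizer.*

*Proof.* Let $\psi^n$ be unit eigenvectors for the eigenvalues $\lambda_1$. By (23), $\lambda_1-\lambda_*\le C\|\psi^n\|_{\ell^\infty}$. So after shifts, $|\psi_0^n|$ is bounded below. Pass to a subsequence along which $r^n$, $p^n$, $\psi^n$ converge entrywise and the eigenvalues converge.

The entries of $L$ decay exponentially off the diagonal, uniformly in $n$. Hence the limit of $\psi^n$ is a nonzero eigenvector for the limit state, with eigenvalue at least $\lambda$. By Fatou's lemma the limit state has $E\le e(\lambda)$. So it is a minimizer, and the energies converge. The nonnegative terms of (10) therefore converge in $\ell^1$. They dominate a fixed multiple of $p_j^2+r_j^2$, so the states converge in $\ell^2\times\ell^2$. ∎

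### 5.3 Identification of minimizers

**Proposition 11.** *Every minimizer for $e(\lambda)$ has $\lambda_1=\lambda$ and lies in $\mathcal O_{\delta'}$ for some $\delta'\in(0,1)$. Moreover, $\zeta(z)=\kappa-i\lambda$ has a solution with $\operatorname{Re}z=\frac12(1+\delta')$.*

*Proof.* 1. Let $\psi$ be a unit eigenvector for $\lambda_1$. Holding $\psi$ fixed, consider $\ell(r,p)=\langle\psi,L(r,p)\psi\rangle\le\lambda_1(r,p)$. The given state minimizes $E$ subject to $\ell\ge\lambda$. Since $\nabla E\ne0$ and $\partial_{p_j}\ell=w_j>0$, the constraint is active and $\nabla E=\mu\nabla\ell$ with $\mu>0$. In particular, $\lambda_1=\lambda$.

A direct computation gives $\partial_{x_j}\ell=-2\operatorname{Im}(\bar\psi_jS_j')=-\dot w_j$, where $\dot\psi=M\psi$. So the multiplier rule says that

$$
p_j=\mu w_j,\qquad \dot p_j=\mu\dot w_j .
$$

The flow preserves the set of minimizers, so these relations hold at all times, with some $\mu(t)$. Comparing them shows that $\mu$ is constant.

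2. We derive a Riccati equation for $H$. From $p=\mu w$ we get $U_t=\mu H_{xx}$, so $\mathcal S\Psi_t=\mu H_{xx}\Psi$. By (16), $\mathcal S(H\Psi)=H_{xx}\Psi$. Therefore

$$
\mathcal S(\Psi_t-\mu H\Psi)=0 .
$$

Write $\Psi_t-\mu H\Psi=e^{i\lambda x-i\lambda^2t/2}h$. The double poles of $h$ cancel, because $p_j=\mu w_j$. Its residues are

$$
h_j=\dot\psi_j-\frac{i\lambda^2}2\psi_j-\mu w_jS_j-\mu\kappa\psi_j\sum_{k\ne j}w_k\coth\kappa(x_j-x_k),
$$

and they are square summable. By Liouville's theorem, $h=\sum h_j\Phi(x-x_j)$. The $y^{-2}$ term in (24) then shows that the sequence $(h_j)$ lies in the kernel of $L-\lambda$. Since $\lambda$ is simple, there is a scalar $\gamma(t)$ with $\Psi_t=(\mu H+\gamma)\Psi$.

Now $H_x=-\Psi\Psi^*$ gives $H_{xt}=2(\mu H+\operatorname{Re}\gamma)H_x$. So $H_t$ is a quadratic polynomial in $H$ with leading coefficient $\mu$ and coefficients independent of $x$. At the two ends of the line $\operatorname{Im}x=\frac\pi{2\kappa}$ we have $H\to\pm\kappa$ and $H_t\to0$. Hence

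$$
H_t=\mu(H^2-\kappa^2).
$$

Its solution is

$$
\frac{H-\kappa}{H+\kappa}=e^{2\kappa\mu t}R(x), \tag{25}
$$

where $R$ is meromorphic and independent of $t$.

3. On $(x_j,x_{j+1})$ the function $H$ decreases from $+\infty$ to $-\infty$. Let it equal $\kappa$ at $\xi_j$ and $-\kappa$ at $\eta_{j+1}$. These points are the zeros and poles of $R$, so they do not move. On $(\eta_j,\xi_j)$ the function $R$ decreases from $+\infty$ to $0$, and $x_j(t)$ is the point there where $R=e^{-2\kappa\mu t}$. Thus $x_j(t)\to\xi_j$ as $t\to\infty$, and $x_j(t)\to\eta_j$ as $t\to-\infty$.

By energy conservation and Fatou's lemma, the configuration $(\xi_j)$ has finite energy. The force on the $j$th particle converges to the force in this configuration. That limit is zero, since $x_j(t)$ is bounded. So at this configuration $\partial_{r_j}E$ is independent of $j$. It is also square summable, so it vanishes. Hence $\xi_j=\xi_0+j$. In the same way $\eta_j=\eta_0+j$. Put $\delta'=\xi_0-\eta_0\in(0,1)$.

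4. Compare $-R$ with $\tilde R(x)=\sigma(x-\xi_0)/\sigma(x-\eta_0)$. In the strip $0<\operatorname{Im}x<\frac\pi{2\kappa}$ we have $\operatorname{Im}H<0$, so $\arg(-R)\in(0,\pi)$. By (11), $\arg\tilde R$ is the total angle that the disjoint intervals $(e^{2\kappa\eta_j},e^{2\kappa\xi_j})$ subtend at the point $e^{2\kappa x}$. This also lies in $(0,\pi)$.

On the real axis the two functions have the same simple zeros and poles and the same signs. On $\operatorname{Im}x=\frac\pi{2\kappa}$ both are positive. By reflection, $-R/\tilde R$ is an entire function that omits $(-\infty,0]$. So it is a positive constant.

By (25), the $x_j(t)-\xi_0$ are thus the zeros of $\sigma(x)+be^{-2\kappa\mu t}\sigma(x+\delta')$ for some $b>0$. As in (20), the solution is a traveling wave with profile $\varphi_{\delta'}$ and speed $\mu/\delta'>0$. Since it solves (1), the computation following (21) shows that this speed is $c(\delta')$. So the minimizer lies in $\mathcal O_{\delta'}$.

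5. Fix a time. We have $|\psi_j|^2=p_j/\mu$, so (19) and the oddness of $\varphi_{\delta'}$ give $|\psi_j|\le Ce^{\kappa\delta'j}$ for all $j$, and $|\psi_j|\sim C'e^{\kappa\delta'j}$ as $j\to-\infty$ with $C'>0$. Along a subsequence $n\to\infty$, the sequences $\psi_{j-n}/|\psi_{-n}|$ converge entrywise to $e^{\kappa\delta'j}v_j$, where $|v_j|=1$.

Since $\delta'<1$, we can pass to the limit in the eigenvalue equation by dominated convergence. We find that $v$ is annihilated by the convolution operator with symbol $\Lambda(k-i\kappa\delta')-\lambda$. If this analytic symbol had no real zero $k$, the operator would be invertible on $\ell^\infty$. So it has a real zero, and (13) gives the required $z$. ∎

### 5.4 Proof of Theorem 4

Take $\lambda=\lambda_\delta$, which exceeds $\lambda_*$ by Lemma 5. Minimizers exist by Lemma 10. By Proposition 11 each lies in some $\mathcal O_{\delta'}$, and the last assertion of Lemma 5 forces $\delta'=\delta$. The set of minimizers is invariant under the flow, and $\mathcal O_\delta$ is a single orbit. This proves (i).

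Suppose (ii) fails. Then there are solutions whose initial distance from $\mathcal O_\delta$ tends to zero, and times $t_n$ at which their distance is at least $\epsilon$. Since $\mathcal O_\delta$ is compact modulo index shifts, the conserved quantities $E$ and $\lambda_1$ of these solutions tend to $e(\lambda_\delta)$ and $\lambda_\delta$. By Lemma 10 and (i), a subsequence of the states at times $t_n$ converges, after shifts, to a point of $\mathcal O_\delta$. But $\mathcal O_\delta$ is invariant under shifts, so this is a contradiction. ∎

## 6. Distinguished limits

### 6.1 The Calogero-Moser limit

Fix $c>\pi$ and let $\kappa\to0$. Since $V''=\kappa^4(6\sinh^{-4}\kappa x+4\sinh^{-2}\kappa x)$, formula (3) becomes

$$
c^2=\sum_{m\ge1}\Bigl(\frac{6\kappa^2}{\sinh^2\kappa m}+4\kappa^2\Bigr)\frac{\sinh^2\kappa\delta m}{\delta^2\sinh^2\kappa m}.
$$

The first part of the sum tends to $\pi^2$, uniformly in $\delta$. The second part is $O(\kappa)$ if $\delta$ stays away from 1, and it equals $2\kappa/(\delta^2(1-\delta))+O(\kappa)$ for $\delta\ge\frac12$. Hence $\delta\to1$ and $2\kappa/(1-\delta)\to c^2-\pi^2$.

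Also $\theta(x)/\theta(\frac12)\to\sin\pi x$ and $\theta(1-x)=\theta(x)$. So the logarithm of the left side of (5), divided by $1-\delta$, tends to $\pi\tan\pi\varphi$. Thus (5) reduces to the relation (2) of Ingimarson and Pego.

For periodic waves, fix $\gamma>0$ and let $1/\beta=(P-1)/\kappa+\gamma P^2/\pi^2$. By Poisson summation, $T$ is a constant multiple of

$$
\sum_{k,l}(-1)^k\,e^{-\pi^2D_{kl}/\kappa-\gamma l^2}\,e^{i\pi(2k+1)x+2\pi il(x-s)/P},
$$

where $D_{kl}=(1-\frac1P)k(k+1)+\frac1P(k+l)(k+l+1)\ge0$. As $\kappa\to0$ only the four terms with $D_{kl}=0$ survive, and $T=0$ reduces to

$$
\sin\pi x+e^{-\gamma}\sin\Bigl(\pi x-\frac{2\pi}P(x-s)\Bigr)=0 .
$$

When $P=N$ is an integer, substitute $x=(N\tilde x-ct)/(N-1)$ and $s=ct+N/2$. This rescaling and Galilean change gives the polynomial equation that determines the periodic waves $\tilde x_j(t)$ in [9, Section 3], with $\nu=e^{-\gamma}$ in the notation used there.

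### 6.2 The Toda limit

Let $\kappa\to\infty$ with $k=\kappa\delta$ fixed, and put $y=2\kappa\varphi$. By (11), relation (18) reduces to $\sinh\frac12(k+y)=e^{2ks}\sinh\frac12(k-y)$. That is,

$$
y=\log\frac{\cosh k(s+\frac12)}{\cosh k(s-\frac12)} .
$$

By (3), $c/c_s\to(\sinh k)/k$. These are the profile and speed of Toda's soliton [24].

## Appendix. The Lax equation

The Lax pair of Section 5.1 is classical for finitely many particles [3, 20, 21]. We check that the computation carries over to $X$, where all the sums below converge absolutely. It rests on the identities

$$
V=\Phi^2,\qquad \Phi'(a)\Phi(b)-\Phi(a)\Phi'(b)=\bigl(V(b)-V(a)\bigr)\Phi(a+b).
$$

Write $\Phi_{jk}=\Phi(x_j-x_k)$, and similarly for $\Phi'$ and $V$. Since $\Phi$ is odd, the diagonal entries are

$$
[M,L]_{jj}=-2\sum_{l\ne j}\Phi_{jl}\Phi'_{jl}=-\sum_{l\ne j}V'(x_j-x_l)=\dot p_j .
$$

For $j\ne k$,

$$
[M,L]_{jk}=i\Phi'_{jk}(p_j-p_k)+\sum_{l\ne j,k}\Bigl((V_{jl}-V_{lk})\Phi_{jk}+\Phi'_{jl}\Phi_{lk}-\Phi_{jl}\Phi'_{lk}\Bigr).
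$$

Each term of the last sum vanishes by the second identity. What remains is $\dot L_{jk}$.
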